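# A direct proof of Popescu's model theorem for noncommutative varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popescu's model theorem dilates a tuple in a homogeneous noncommutative variety to the direct sum of a weighted shift and a representation that annihilates the compact operators. We give a short proof that constructs both summands explicitly. The coordinatewise limit of the Berezin kernels gives the shift part, and the remainder gives the representation. Arveson's extension theorem, Stinespring's theorem and the representation theory of the compact operators are not used. A separate short argument removes the theorem's radial hypothesis, and a $2\times2$ example shows that this hypothesis is not automatic.

## 1. The theorem

Fix $m,n\ge1$. For a word $\alpha=i_1\cdots i_k$ in the letters $1,\dots,n$, write $|\alpha|=k$ and $T_\alpha=T_{i_1}\cdots T_{i_k}$, with $T_\emptyset=I$. Let $p=\sum a_\alpha Z_\alpha$ be a *positive regular* noncommutative polynomial: $a_\alpha\ge0$, $a_\emptyset=0$, and $a_i>0$ for every letter $i$. For $T\in B(\mathcal H)^n$ put
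$$\Phi_T(X)=\sum_\alpha a_\alpha T_\alpha XT_\alpha^*.$$
Let $\mathcal Q$ be a set of homogeneous noncommutative polynomials. The *variety* $\mathcal V(\mathcal H)$ consists of the tuples $T$ with
$$(\mathrm{id}-\Phi_T)^k(I)\ge0\quad(1\le k\le m),\qquad q(T)=0\quad(q\in\mathcal Q).$$
We assume that $\mathcal Q$ contains no nonzero constant, since otherwise all the spaces in the theorem are zero. A tuple $T\in\mathcal V(\mathcal H)$ has the *radial property* if $rT\in\mathcal V(\mathcal H)$ for all $r<1$ sufficiently close to $1$.

Define numbers $b_\alpha>0$ by the formal expansion
$$b=\sum_\alpha b_\alpha Z_\alpha=(1-p)^{-m}=\sum_{j\ge0}\binom{j+m-1}{j}p^j. \tag{1}$$
On the Fock space $\mathcal F$, with orthonormal basis $(e_\alpha)$, define the weighted shifts
$$W_ie_\alpha=\sqrt{b_\alpha/b_{i\alpha}}\;e_{i\alpha}.$$
They are bounded: the series $b-pb=(1-p)^{1-m}$ has nonnegative coefficients, so $b_{i\alpha}\ge a_ib_\alpha$.

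Let $\mathcal N\subset\mathcal F$ be the orthogonal complement of the ranges of all $W_\alpha q(W)$ with $q\in\mathcal Q$. It contains $e_\emptyset$ and is invariant under every $W_i^*$. The *universal model* is the tuple $B_i=P_{\mathcal N}W_i|_{\mathcal N}$, and $C^*(B)$ is the unital $C^*$-algebra it generates.

The following is the model theorem of [9, Theorem 6.3].

**Theorem 1 (Popescu).** *Let $\mathcal H$ be separable and let $T\in\mathcal V(\mathcal H)$ have the radial property. Put $\Delta=[(\mathrm{id}-\Phi_T)^m(I)]^{1/2}$ and $\mathcal D=\overline{\Delta\mathcal H}$. There are a separable Hilbert space $\mathcal K_\pi$, possibly zero, a unital $*$-representation $\pi:C^*(B)\to B(\mathcal K_\pi)$, and an isometry*
$$J:\mathcal H\to(\mathcal N\otimes\mathcal D)\oplus\mathcal K_\pi$$
*such that, with $V_i=(B_i\otimes I_{\mathcal D})\oplus\pi(B_i)$:*

1. *$V_i^*J=JT_i^*$ for every $i$;*
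2. *$\pi$ annihilates the compact operators, and $\Phi_{\pi(B)}(I)=I$;*
3. *$J\mathcal H$ is $*$-cyclic: no proper closed subspace containing it reduces all the $V_i$.*

**Theorem 2.** *Theorem 1 holds without the radial property.*

### Previous proofs

The proof in [9] has four stages.

- A limit of Berezin transforms gives a unital completely contractive map $B_\alpha B_\beta^*\mapsto T_\alpha T_\beta^*$.
- Arveson's extension theorem and Stinespring's theorem turn this map into a representation, for which $\mathcal H$ is shown to be co-invariant.
- The representation is decomposed along the ideal of compact operators.
- The multiplicity space of the identity representation is identified with $\mathcal D$.

This method goes back to Agler [1] and Arveson [2], and it is the simplest I know of in the generality of Theorem 1. It is also the method of [8] for varieties in the ball and of the survey [5] for commuting row contractions.

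Other arguments exist for unconstrained row contractions [7] and for commuting tuples [6, 12], but they do not cover general $p$, $m$ and $\mathcal Q$. There is also an elementary dilation in [9, Theorem 6.1]. Its second summand is only a tuple $U$ in the variety with $\Phi_U(I)=I$, and need not come from a representation of $C^*(B)$.

Theorem 1.4 of [10] asserts that the radial property is automatic. On that basis, dilation theorems without a radial hypothesis are stated in [10, Theorem 7.2] and [11, Section 5]. Section 5 below gives a counterexample to the assertion.

### What is new

The proof of Theorem 1 replaces all four stages by one splitting of the Berezin kernels,
$$K_rh=Kh+(K_rh-Kh).$$
The first term already lies in $\mathcal N\otimes\mathcal D$. The second, viewed as a sequence in $r$, is a vector of $\mathcal K_\pi$. Thus no map has to be extended, no representation decomposed, and no multiplicity computed.

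The proof of Theorem 2 is also new. For a single domain, it establishes the conclusion that [10, 11] derive from automatic radiality. Polydomains with several factors are not treated here.

The kernels are Popescu's [9] and descend from Rota's model [13]. The representation on sequences is a version of Calkin's construction [3]. Ultraproducts have been used in dilation theory before; see, for example, [4]. No result from these papers is assumed. Sections 2 and 3 contain the whole proof of Theorem 1.

## 2. Two computations

Let $P$ be the projection of $\mathcal N$ onto $\mathbb Ce_\emptyset$.

**Lemma 3.** *We have $\Phi_B(I)\le I$ and $(\mathrm{id}-\Phi_B)^m(I)=P$.*

*Proof.* For a formal series $c=\sum c_\alpha Z_\alpha$ with $c_\alpha/b_\alpha$ bounded, let $M(c)$ be the diagonal operator $e_\alpha\mapsto(c_\alpha/b_\alpha)e_\alpha$. Then $I=M(b)$ and $W_iM(c)W_i^*=M(Z_ic)$. Hence
$$(\mathrm{id}-\Phi_W)^k(I)=M\big((1-p)^{k-m}\big).$$
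For $k=1$ this is positive, and for $k=m$ it is the projection onto $\mathbb Ce_\emptyset$. Now compress to $\mathcal N$, using $B_\alpha^*=W_\alpha^*|_{\mathcal N}$. ∎

For a tuple $S$ and an operator $D\ge0$ on $\mathcal H$, define the *Berezin kernel*, at first formally, by
$$K[S,D]h=\sum_\alpha\sqrt{b_\alpha}\;e_\alpha\otimes D^{1/2}S_\alpha^*h.$$
By (1) and rearrangement of nonnegative terms,
$$\|K[S,D]h\|^2=\sum_{j\ge0}\binom{j+m-1}{j}\langle\Phi_S^j(D)h,h\rangle\in[0,\infty]. \tag{2}$$

**Lemma 4.** *Suppose that $K=K[S,D]$ is bounded and that $q(S)=0$ for all $q\in\mathcal Q$. Then $K$ maps into $\mathcal N\otimes\overline{D^{1/2}\mathcal H}$, and $(B_i^*\otimes I)K=KS_i^*$.*

*Proof.* Comparing the coefficients of $e_\alpha$ gives $(W_i^*\otimes I)K=KS_i^*$. Therefore
$$\big((W_\alpha q(W))^*\otimes I\big)K=K(S_\alpha q(S))^*=0\qquad(q\in\mathcal Q).$$
This gives the assertion about the range. Finally, $W_i^*=B_i^*$ on $\mathcal N$. ∎

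Fix $T\in\mathcal V(\mathcal H)$, and write $\Phi=\Phi_T$ and $\Phi_r=\Phi_{rT}$ for $0<r<1$. We have $\Phi_r(X)=R\,\mathrm{diag}(X,\dots,X)R^*$ for a row operator $R$ with $RR^*=\Phi_r(I)\le r^2I$. Thus $\|\Phi_r\|\le r^2$, and (2) becomes
$$K[rT,D]^*K[rT,D]=(\mathrm{id}-\Phi_r)^{-m}(D). \tag{3}$$
Since $\mathcal Q$ is homogeneous, Lemma 4 applies to these kernels.

## 3. Proof of Theorem 1

From now on $r$ runs through a fixed sequence increasing to $1$, and $\lim_\omega$ is the limit along a fixed free ultrafilter on that sequence. Put
$$D_r=(\mathrm{id}-\Phi_r)^m(I),\qquad K_r=K[rT,D_r].$$
The radial property lets us choose the sequence so that $D_r\ge0$. By (3), each $K_r$ is an isometry. We shall use only the following facts:
$$D_r\ge0,\qquad\|D_r-\Delta^2\|\to0,\qquad\sup_r\|K_r\|<\infty,\qquad\lim_\omega\|K_rh\|=\|h\|\quad(h\in\mathcal H). \tag{$*$}$$

**The shift part.** Let $K=K[T,\Delta^2]$. The square root is norm continuous, so each $e_\alpha$-coordinate of $K_rh$ converges in norm to the corresponding coordinate of $Kh$. By Fatou's lemma $K$ is bounded, and by Lemma 4 it maps into $\mathcal N\otimes\mathcal D$. The bounded sequence $K_rh$ converges weakly to $Kh$, so expanding the square gives
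$$\lim_\omega\|K_rh-Kh\|^2=\|h\|^2-\|Kh\|^2. \tag{4}$$

**The remainder.** Call a bounded sequence $(x_r)$ in $\mathcal N\otimes\mathcal H$ *escaping* if $\|(C\otimes I)x_r\|\to0$ for every compact operator $C$ on $\mathcal N$.

A bounded sequence whose coordinates each tend to zero in norm is escaping. Indeed, if $\Pi_j$ projects $\mathcal F$ onto $\operatorname{span}\{e_\alpha:|\alpha|\le j\}$, then $(\Pi_j\otimes I)x_r\to0$ for each $j$, while $CP_{\mathcal N}\Pi_j\to CP_{\mathcal N}$ in norm. In particular, $(K_rh-Kh)$ is escaping.

Give the vector space of escaping sequences the semi-inner product $\lim_\omega\langle x_r,y_r\rangle$. Divide by the null vectors and complete, obtaining a Hilbert space $\mathcal L$. Since the compact operators form an ideal, the formula
$$\sigma(X)[x_r]=[(X\otimes I)x_r]$$
defines a unital $*$-representation of $B(\mathcal N)$ on $\mathcal L$. It annihilates the compact operators by definition.

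**The dilation.** Define
$$Yh=[K_rh-Kh],\qquad\mathcal K_\pi=\overline{\operatorname{span}}\;\sigma(C^*(B))Y\mathcal H,\qquad Jh=Kh\oplus Yh,$$
and let $\pi(X)=\sigma(X)|_{\mathcal K_\pi}$ for $X\in C^*(B)$. By (4), $J$ is an isometry. The space $\mathcal K_\pi$ is separable because $\mathcal H$ and $C^*(B)$ are. We check the three assertions.

*Assertion 1.* Lemma 4 gives $(B_i^*\otimes I)K=KT_i^*$ and $(B_i^*\otimes I)K_r=rK_rT_i^*$. Since $(1-r)\|K_r\|\to0$,
$$\pi(B_i)^*Yh=[rK_rT_i^*h-KT_i^*h]=YT_i^*h.$$
Thus $V_i^*J=JT_i^*$.

*Assertion 2.* The representation $\pi$ annihilates the compact operators because $\sigma$ does. Put $\varphi=\Phi_{\pi(B)}$. Lemma 3 gives $\varphi(I)\le I$ and $(\mathrm{id}-\varphi)^m(I)=\pi(P)=0$. By the binomial theorem,
$$\varphi^j(I)=\sum_{k=0}^{m-1}\binom jk(\varphi-\mathrm{id})^k(I)\qquad(j\ge0).$$
This polynomial in $j$ is bounded, since $0\le\varphi^j(I)\le I$. It is therefore constant, so $\varphi(I)=I$.

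*Assertion 3.* Let a closed subspace $\mathcal R\supset J\mathcal H$ reduce all the $V_i$. It is invariant under $(\mathrm{id}-\Phi_V)^m(I)=(P\otimes I)\oplus0$, so it contains the vectors
$$V_\alpha\big((P\otimes I)\oplus0\big)Jh=\big(b_\alpha^{-1/2}P_{\mathcal N}e_\alpha\otimes\Delta h\big)\oplus0.$$
Their closed span is $(\mathcal N\otimes\mathcal D)\oplus0$. Hence $\mathcal R$ also contains $Jh-(Kh\oplus0)=0\oplus Yh$ for every $h$, and therefore all of $0\oplus\mathcal K_\pi$. ∎

**Remark.** The map $X\mapsto J^*\big((X\otimes I)\oplus\pi(X)\big)J$ is unital and completely positive on $C^*(B)$, and it sends $B_\alpha B_\beta^*$ to $T_\alpha T_\beta^*$. So the map from which the earlier proof starts, together with its extension to $C^*(B)$, is now a consequence.

## 4. Proof of Theorem 2

Let $T\in\mathcal V(\mathcal H)$ be arbitrary. By Section 3, it suffices to find operators $D_r$ such that $(*)$ holds with $K_r=K[rT,D_r]$. We shall take
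$$D_r=\Delta^2+(1-r^2)^mG,$$
where $G\ge0$ is chosen to supply the part of the norm that $K[T,\Delta^2]$ misses.

**The missing part.** The sequence $\Phi^j(I)$ decreases strongly to an operator $A\ge0$ with $\Phi(A)=A$. Put $E_k=(\mathrm{id}-\Phi)^k(I)$. Since $E_{k+1}=E_k-\Phi(E_k)$, we have $0\le E_m\le\dots\le E_1$. Telescoping gives
$$\sum_{j\ge0}\Phi^j(E_1)=I-A.$$
In particular, $\Phi^j(E_k)\to0$ strongly for $1\le k\le m$. Telescoping again gives $\sum_j\Phi^j(E_{k+1})=E_k$ for $1\le k<m$. Substituting these identities into one another yields
$$I-A=\sum_{j_1,\dots,j_m\ge0}\Phi^{j_1+\dots+j_m}(\Delta^2)=K[T,\Delta^2]^*K[T,\Delta^2], \tag{5}$$
where the last equality is (2). This reproves [9, Lemma 2.3(i)].

**The choice of $G$.** Define linear maps on $B(\mathcal H)$ by
$$\Theta_r=(1-r^2)^m(\mathrm{id}-\Phi_r)^{-m},\qquad\Theta(X)=\text{WOT-}\lim_\omega\Theta_r(X).$$
They are contractions, because $\|\Phi_r\|\le r^2$. For the same reason $\|(\mathrm{id}-\Phi_r)\Theta_r\|\le1-r^2$. Since $\|\Phi_r-\Phi\|\to0$ and $\Phi$ is WOT-continuous, it follows that $\Phi\Theta=\Theta$.

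Let $d=\deg p$, and consider the cone $\mathcal C=\{X\ge0:\Phi(X)=X\}$. For $X\in\mathcal C$ we have $r^{2d}X\le\Phi_r(X)\le r^2X$. Iterating these inequalities and summing the binomial series gives
$$\Big(\frac{1-r^2}{1-r^{2d}}\Big)^mX\le\Theta_r(X)\le X,\qquad\text{hence}\qquad d^{-m}X\le\Theta(X)\le X.$$
Thus $\mathrm{id}-\Theta$ maps $\mathcal C$ into itself, and $(\mathrm{id}-\Theta)(X)\le(1-d^{-m})X$ on $\mathcal C$. Since $A\in\mathcal C$, the series of positive operators
$$G=\sum_{j\ge0}(\mathrm{id}-\Theta)^j(A)$$
converges in norm, and $\Theta(G)=A$.

**Verification of $(*)$.** Clearly $D_r\ge0$ and $D_r\to\Delta^2$ in norm. By (3),
$$\|K_rh\|^2=\sum_\alpha r^{2|\alpha|}b_\alpha\|\Delta T_\alpha^*h\|^2+\langle\Theta_r(G)h,h\rangle.$$
By (5), the first term increases to $\langle(I-A)h,h\rangle$. The second is at most $\|G\|\|h\|^2$ and has $\omega$-limit $\langle Ah,h\rangle$. This proves $(*)$. ∎

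## 5. The radial property is not automatic

Take $m=n=2$, $\mathcal Q=\{0\}$, and
$$p=Z_1+\tfrac12Z_2+\tfrac12Z_2^2,\qquad T_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad T_2=\begin{pmatrix}0&0\\0&1\end{pmatrix}.$$
With $s=r^2$ and $t=(s+s^2)/2$, we have
$$\Phi_{rT}(X)=X_{22}\begin{pmatrix}s&0\\0&t\end{pmatrix}.$$
In particular $\Phi_T(I)=I$, so $T\in\mathcal V(\mathbb C^2)$. However, the $(1,1)$ entry of $(\mathrm{id}-\Phi_{rT})^2(I)$ is
$$1-2s+st=(1-s)\big(1-s-\tfrac12s^2\big),$$
which is negative for $\sqrt3-1<s<1$. So $T$ does not have the radial property, and Theorem 2 covers strictly more tuples than Theorem 1.

This contradicts [10, Theorem 1.4]. The proof given there interchanges $\Phi_T$ and $\Phi_{rT}$. These maps commute when $p$ is linear or the $T_i$ commute, but they do not commute in this example.

## References

Statements and theorem numbers quoted from [9]–[11] refer to the arXiv versions.

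1. J. Agler, *The Arveson extension theorem and coanalytic models*, Integral Equations Operator Theory 5 (1982), 608–631.
2. W. Arveson, *Subalgebras of C\*-algebras III: Multivariable operator theory*, Acta Math. 181 (1998), 159–228.
3. J. W. Calkin, *Two-sided ideals and congruences in the ring of bounded operators in Hilbert space*, Ann. of Math. 42 (1941), 839–873.
4. S. Fackler and J. Glück, *A toolkit for constructing dilations on Banach spaces*, arXiv:1709.08547.
5. M. Hartz and O. Shalit, *Operator theory and function theory in Drury–Arveson space and its quotients*, arXiv:1308.1081.
6. V. Müller and F.-H. Vasilescu, *Standard models for some commuting multioperators*, Proc. Amer. Math. Soc. 117 (1993), 979–989.
7. G. Popescu, *Isometric dilations for infinite sequences of noncommuting operators*, Trans. Amer. Math. Soc. 316 (1989), 523–536.
8. G. Popescu, *Operator theory on noncommutative varieties*, arXiv:math/0507158.
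9. G. Popescu, *Noncommutative Berezin transforms and model theory*, arXiv:0704.3387.
10. G. Popescu, *Berezin transforms on noncommutative polydomains*, arXiv:1304.8043.
11. G. Popescu, *Berezin transforms on noncommutative varieties in polydomains*, arXiv:1305.7159.
12. S. Pott, *Standard models under polynomial positivity conditions*, J. Operator Theory 41 (1999), 365–389.
13. G.-C. Rota, *On models for linear operators*, Comm. Pure Appl. Math. 13 (1960), 469–472.
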